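\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pdeg}{pardeg}
\DeclareMathOperator{\pmu}{par\mu}
\DeclareMathOperator{\PH}{ParHom}
\DeclareMathOperator{\SPH}{SParHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cU}{\mathcal U}
\newcommand{\fU}{\mathfrak U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

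\title[Parabolic $\U(p,q)$-Higgs bundles with arbitrary weights]{Connectedness of moduli spaces of parabolic $\U(p,q)$-Higgs bundles with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a Chern class formula for the diagonal, we study the moduli space of parabolic $\U(p,q)$-Higgs bundles of fixed topological type, with no condition on the genus, the weights or the flags. We show that its stable locus is connected, apart from exceptional cases of dimension five. In positive genus the whole moduli space is connected, and we determine exactly when it is non-empty. In genus zero it can have arbitrarily many connected components. We deduce the corresponding results for representations of punctured surface groups.
\end{abstract}

\maketitle

\section{Introduction}

A parabolic bundle on a compact Riemann surface is a vector bundle with weighted flags in finitely many fibres. By the theorems of Mehta--Seshadri \cite{ms} and Simpson \cite{s1}, parabolic bundles and parabolic Higgs bundles describe representations of the fundamental group of the punctured surface in $\U(n)$ and $\GL(n,\CC)$. The weights give the eigenvalues of the holonomy at the punctures. For representations in $\U(p,q)$ the bundle splits as $V\oplus W$ and the Higgs field exchanges the summands. Once the ranks, the weights and the total degree are fixed, one invariant remains, the Toledo invariant $\tau$. One asks for which $\tau$ the moduli space is non-empty, and whether it is then connected.

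For closed surfaces of genus $g\ge2$ the answers are due to Bradlow, Garc\'{\i}a-Prada, Gothen and Heinloth \cite{bgg,bggh}. For punctured surfaces, Garc\'{\i}a-Prada, Logares and Mu\~noz \cite[Theorem 6.13]{glm} proved connectedness when $g\ge1$, the weights are generic, and the weights of $V\oplus W$ at each point are distinct. They expected genericity to be unnecessary, and left genus zero open. In genus zero, Tholozan and Toulisse \cite{tt} constructed compact components, and noted that fixing $\tau$ might not give a connected space. The group $\mathrm{PSL}(2,\mathbb R)$ was studied by Mondello \cite{mo}. For $\GL(n,\CC)$, irreducibility without genericity is a recent result of Shu \cite{sh}.

In this paper we drop all three hypotheses. The moduli space then differs from its stable locus, which corresponds to irreducible representations, and we treat both. In every genus we show that the stable locus is connected, unless $V$ and $W$ have the same rank, degree and weights and the dimension is five (Theorem \ref{thm:A}). For $g\ge1$ we show that the whole moduli space is always connected, and that it is non-empty exactly when $\tau$ satisfies a Milnor--Wood inequality given by an optimal matching of the weights. It is irreducible, except in the five-dimensional case, where it has two components, and possibly at the extreme values of $\tau$ in genus one (Theorem \ref{thm:B}). Finally, the condition $g\ge1$ cannot be removed: on the sphere with four marked points, the number of connected components for fixed topological type is unbounded (Theorem \ref{thm:C}).

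The Morse theory used in \cite{glm} is hard to apply here. The moduli space is singular, and in genus zero the minima of the energy are more complicated (compare \cite{wu}). We use instead Mukai's argument with the class of the diagonal, as developed by Ellingsrud--Str{\o}mme, Beauville, Markman \cite{ma} and Kaledin--Lehn--Sorger \cite{kls}. Markman applied the diagonal formula to Higgs bundles, and Huang \cite{hu} to orbifold surfaces. The new feature for $\U(p,q)$ is that Serre duality exchanges $V$ and $W$. The argument works when their types differ, and we combine it with the $\CC^*$-action when they agree. In the last section we translate the results into statements about representations.

Some questions in genus zero are not answered here. We give no criterion for non-emptiness, and we do not classify the components without stable points. In particular, we do not know whether such a component can occur when the stable locus is non-empty.

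\section{Parabolic Higgs bundles}\label{sec:phb}

Let $X$ be a compact connected Riemann surface of genus $g\ge0$, with canonical bundle $K$, and let $D$ be a reduced divisor of degree $s\ge0$. We follow the conventions of \cite[\S2]{glm} for parabolic bundles. Weights lie in $[0,1)$ and are always listed with multiplicity. In frames adapted to the flags at $x\in D$, a homomorphism is parabolic (resp.\ strongly parabolic) if its entry from weight $a$ to weight $b$ vanishes at $x$ whenever $a>b$ (resp.\ $a\ge b$). This defines the sheaves $\PH$ and $\SPH$. The \emph{type} of a parabolic bundle consists of its rank, degree and weights. The stack of parabolic bundles of a given type is smooth and irreducible.

A \emph{parabolic $\U(p,q)$-Higgs bundle}, or \emph{object} for short, is a tuple $E=(V,W,\beta,\gamma)$. Here $V$ and $W$ are parabolic bundles of ranks $p$ and $q$, and
\[
\beta\colon W\to V\otimes K(D),\qquad \gamma\colon V\to W\otimes K(D)
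\]
are strongly parabolic. We write $(V,W)$ when the maps are understood. Morphisms and subobjects respect the two summands. We allow $p=0$ or $q=0$, and then call $E$ \emph{definite}. The type $v$ of $E$ is the pair of types of $V$ and $W$. The underlying parabolic Higgs bundle is $|E|=(V\oplus W,\Phi)$, with $\Phi=\beta+\gamma$, and its type is denoted by $|v|$.

\begin{defn}
A non-zero object $E$ is \emph{semistable} (resp.\ \emph{simple}) if $\pmu E'\le\pmu E$ (resp.\ $\pmu E'<\pmu E$) for all proper non-zero subobjects $E'$. It is \emph{polystable} if it is a sum of simple objects of equal slope. It is \emph{stable} if $|E|$ is a stable parabolic Higgs bundle.
\end{defn}

By uniqueness of the Harder--Narasimhan filtration, $E$ is semistable if and only if $|E|$ is. We use three constructions. The first is the parabolic dual $E^*=(V^*,W^*)$. The second is $\iota E=(W,V,\gamma,\beta)$. The third assigns to a parabolic Higgs bundle $(R,\theta)$ the object $H(R)=(R,R,\theta,\theta)$. Writing $R^-=(R,-\theta)$, we have
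\[
|H(R)|\cong R\oplus R^-,\qquad H(|E|)\cong E\oplus\iota E.
\]
The same notation is used for types. Thus $v=\iota v$ if and only if $v=H(r)$ for some $r$.

\begin{lem}\label{lem:simple}
A simple object $E$ is stable if and only if $E\not\cong\iota E$. If it is not stable, then $E\cong H(R)$ with $R$ stable and $R\not\cong R^-$.
\end{lem}

\begin{proof}
The socle of $|E|$ is preserved by $1_V\oplus(-1_W)$, so $|E|$ is polystable. The first claim now follows from $\End|E|=\CC\oplus\Hom(E,\iota E)$. An isomorphism $E\to\iota E$ can be scaled so that its square is the identity of $|E|$. It then identifies $V$ with $W$ and $\beta$ with $\gamma$. So $E\cong H(R)$, and $R\oplus R^-$ is polystable with a two-dimensional endomorphism algebra.
\end{proof}

Let $\fU(v)$ be the stack of semistable objects of type $v$. Let $\cU(v)$ be the moduli space of polystable objects, and $\cU^s(v)$ its stable locus. We write $\cM(r)\supset\cM^s(r)$ for the corresponding spaces of parabolic Higgs bundles of type $r$.

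These spaces, and the inequalities in our theorems, depend on the weights only through the signs of a locally finite family of rational affine functions. We may therefore assume that the weights are rational. After adding marked points with zero weights if necessary, parabolic Higgs bundles become $\Gamma$-equivariant Higgs bundles on a Galois cover $Y\to X$ with group $\Gamma$ \cite{bi,ns}. These in turn are the $\Gamma$-equivariant pure one-dimensional sheaves on
\[
\Sigma=\PP(K_Y\oplus\cO_Y)
\]
with support in $T^*Y$, and semistability is preserved for a suitable invariant polarization \cite[\S6]{s2}. Let $\mu_2$ act on the fibres of $T^*Y$ by $\pm1$. Then our objects are such sheaves that are equivariant for $G=\Gamma\times\mu_2$. The symplectic form of $T^*Y$ is $\Gamma$-invariant and changes sign under $-1$, so $\iota E=E\otimes K_\Sigma^{\pm1}$.

In particular $\fU(v)=[Q/\mathsf G]$ and $\cU(v)=Q/\!/\mathsf G$, where $Q$ is open in an equivariant Quot scheme and $\mathsf G$ is a product of general linear groups. Closed substacks of $\fU(v)$ have closed image in $\cU(v)$. The group $\CC^*$ acts by scaling $\Phi$, and limits as $t\to0$ exist in $\cU(v)$ because the Hitchin map is proper.

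\section{Deformation theory}

For two objects $E'$ and $E''$, the equivariant groups $\Ext^i(E',E'')$ on $\Sigma$ are the hypercohomology groups of the complex
\[
\PH(V',V'')\oplus\PH(W',W'')\to\big(\SPH(V',W'')\oplus\SPH(W',V'')\big)\otimes K(D),
\]
with differential $f\mapsto\Phi''f-f\Phi'$ (see \cite{y} and \cite[\S3]{glm}). Serre duality reads
\begin{equation}\label{eq:serre}
\Ext^2(E',E'')\cong\Hom(E'',\iota E')^*.
\end{equation}
Let $\{t\}\in[0,1)$ denote the fractional part of $t$. For parabolic bundles $A$ and $B$, put $\langle A,B\rangle=\chi(\PH(A,B))$ and $A\cdot B=-\langle A,B\rangle-\langle B,A\rangle$. By Riemann--Roch,
\begin{align}
\langle A,B\rangle&=\rk A\,\rk B\,(1-g+\pmu B-\pmu A)-\sum_{x,a,b}\{b-a\},\label{eq:rr}\\
A\cdot B&=(2g-2)\rk A\,\rk B+\#\{(x,a,b): a\ne b\},\label{eq:dot}
\end{align}
where $x\in D$, and $a$ and $b$ run over the weights of $A$ and $B$ at $x$. These numbers depend only on the types, and $A\cdot A$ is even. The Euler characteristic of the complex above is
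\begin{equation}\label{eq:chi}
\chi(E',E'')=\langle V',V''\rangle+\langle W',W''\rangle+\langle W'',V'\rangle+\langle V'',W'\rangle .
\end{equation}
It follows that
\begin{gather}
\chi(E',E'')=\chi(E'',\iota E')=\chi(E''^*,E'^*),\label{eq:sym}\\
\chi(H(R),E)=\chi(E,H(R))=-R\cdot|E|.\label{eq:hyp}
\end{gather}
The expected dimension of $\cU(v)$ is
\[
d(v)=1-\chi(v,v)=1+\tfrac12\,|v|\cdot|v|.
\]

By standard deformation theory, a versal deformation of $E$ is the zero locus of a formal map $\Ext^1(E,E)\to\Ext^2(E,E)$ whose leading term is the Yoneda square. So every component of $\fU(v)$ has dimension at least $d(v)-1$, and $\fU(v)$ is a local complete intersection if equality always holds. By \eqref{eq:serre} and Lemma \ref{lem:simple}, $\cU^s(v)$ is smooth of dimension $d(v)$. For ordinary parabolic Higgs bundles the Euler form is $-r\cdot r'$ and the obstructions are traceless. So their stack has dimension at least $1+r\cdot r$ at each point, and $\cM^s(r)$ is smooth of dimension $2+r\cdot r$.

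\begin{defn}
A type $v$ is \emph{exceptional} if $v=\iota v$ and $d(v)=5$, that is, if $v=H(r)$ with $r\cdot r=2$.
\end{defn}

We now count parameters for strictly semistable objects, in the manner of Crawley-Boevey \cite{cb}. Call two simple objects $S,S'$ of equal slope \emph{related} if $S'\cong S$ or $S'\cong\iota S$. In that case $\chi(S,S')=1-d(S)$. If they are unrelated, then $\Hom$ and $\Ext^2$ vanish, so $\chi(S,S')\le0$.

Consider a Jordan--H\"older filtration with successive quotients $S_1,\dots,S_l$, where $S_1$ is a subobject. Put $\delta_k=d(S_k)$ if $S_k$ is related to an earlier factor. Otherwise put $\delta_k=0$ if $S_k$ is stable, and $\delta_k=R\cdot R-1$ if $S_k=H(R)$. The \emph{defect} of the filtration is
\begin{equation}\label{eq:defect}
\delta=\sum_k\delta_k+\sum_{j<k}\big(-\chi(S_j,S_k)-\dim\Ext^2(S_k,S_j)\big).
\end{equation}

\begin{lem}\label{lem:count}
The objects of $\fU(v)$ having a Jordan--H\"older filtration of defect at least $c$ form a set of dimension at most $d(v)-1-c$.
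\end{lem}

\begin{proof}
There are finitely many possibilities for the types of the factors, for which factors are stable, and for which of the $S_k$ and $\iota S_k$ are isomorphic. Fix one. Given the earlier factors, $S_k$ depends on at most $d(S_k)-\delta_k$ parameters, and its automorphism group is $\CC^*$. The stack of extensions of an object $E'$ by $S_j$ has dimension $-\chi(E',S_j)+\dim\Ext^2(E',S_j)$, and $\dim\Ext^2$ is subadditive in exact sequences. So the filtered objects form a stack of dimension at most
\[
\sum_k\big(-\chi(S_k,S_k)-\delta_k\big)+\sum_{j<k}\big(-\chi(S_k,S_j)+\dim\Ext^2(S_k,S_j)\big).
\]
This equals $-\chi(v,v)-\delta$.
\end{proof}

\begin{prop}\label{prop:normal}
Suppose that $|S|\cdot|S'|>0$ for any two Jordan--H\"older factors, possibly equal, of any object of $\fU(v)$. This holds if $g\ge2$. Then $\fU(v)$ is a local complete intersection, and:
\begin{itemize}
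\item[(i)] If $v$ is not exceptional, $\cU(v)$ is normal.
\item[(ii)] If $v$ is exceptional, then outside a subset of codimension two in $\fU(v)$ the singular points are simple objects $H(R)$. At most two irreducible components pass through such an object.
\end{itemize}
\end{prop}

\begin{proof}
Every factor has $d(S_k)\ge2$, so all terms of \eqref{eq:defect} are non-negative. Suppose that $\Ext^2(E,E)\neq0$. By \eqref{eq:serre}, $S_k\cong\iota S_j$ for some $j\le k$. If two factors with different indices are related, then $\delta\ge2$. Otherwise some $S_k$ is of the form $H(R)$. Then $\delta_k\ge1$, and by \eqref{eq:hyp} each other factor adds $R\cdot|S_j|\ge1$ to the defect. Hence $\delta\ge2$ unless $E=H(R)$ is simple and $R\cdot R=2$, in which case $\delta=1$.

By Lemma \ref{lem:count}, the points with $\Ext^2(E,E)=0$ are dense, so $\fU(v)$ is a local complete intersection of dimension $d(v)-1$. If $v$ is not exceptional, it is also smooth in codimension one. Then $Q$ is normal, and so is $Q/\!/\mathsf G$.

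It remains to consider a simple object $E=H(R)$ with $R\cdot R=2$. Here $\Ext^2(E,E)=\CC$, and $\Ext^1(E,E)$ contains the plane $\Ext^1(R,R^-)$. Let $j$ be the involution $-1$ of $\Sigma$. On this plane the Yoneda square is $u\mapsto\operatorname{tr}(j^*u\circ u)$. The form $\operatorname{tr}(j^*u\circ u')$ is non-degenerate by Serre duality. It is symmetric, because $j$ reverses the symplectic form and the trace is graded symmetric:
\[
\operatorname{tr}(j^*u\circ u')=-\operatorname{tr}(u\circ j^*u')=\operatorname{tr}(j^*u'\circ u).
\]
So the Yoneda square is non-zero, and $\fU(v)$ is a hypersurface of multiplicity two at $E$.
\end{proof}

\section{The Toledo invariant and the main theorems}

Let $\mu$ be the slope of $|v|$, and put $\deg_\mu A=\pdeg A-\mu\rk A$. The \emph{Toledo invariant} of \cite{glm} is
\[
\tau=2\deg_\mu V=-2\deg_\mu W.
\]
Let $a_1,\dots,a_p$ and $b_1,\dots,b_q$ be the weights of $V$ and $W$ at $x\in D$. A \emph{matching} is a set of pairs $(i,j)$ in which no $i$ and no $j$ is repeated. Its \emph{value} is $\sum\{a_i-b_j\}$. Let $\kappa_x(v)$ be the largest value, and call a matching \emph{optimal} if it attains it. There is always an optimal matching with $\min\{p,q\}$ pairs. Define
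\[
\tau^+(v)=\min\{p,q\}(2g-2)+\sum_{x\in D}\kappa_x(v),\qquad \tau^-(v)=\tau^+(\iota v).
\]
Both $\iota$ and duality change the sign of $\tau$ and exchange $\tau^+$ with $\tau^-$. The next result refines \cite[Proposition 4.2]{glm}.

\begin{prop}\label{prop:mw}
Let $g\ge1$ and let $E$ be semistable. Then $-\tau^-\le\tau\le\tau^+$. If $E$ is polystable and $\tau=\tau^+$, then
\[
E=(N,0)\oplus E_1\oplus(0,N'),
\]
where the map $\gamma_1$ of $E_1$ is generically an isomorphism and $\kappa_x(E_1)=\kappa_x(E)$ for all $x$. If moreover $N$ and $N'$ are both non-zero, then $g=1$ and at each $x$ all weights of $N\oplus N'$ are equal.
\end{prop}

\begin{proof}
Let $N=\ker\gamma$, let $I\otimes K(D)$ be the saturation of the image of $\gamma$, and let $k=\rk I$. Then $(N,0)\subset(V,I)$ are subobjects of $E$. Let $E_1=(V/N,I)$ be their quotient. Semistability gives $\deg_\mu N\le0$ and $\deg_\mu V+\deg_\mu I\le0$. Therefore $\tau\le\pdeg(V/N)-\pdeg I$.

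Regard the entry of $\gamma_1$ from weight $a$ to weight $b$ as a meromorphic form. It has at most a simple pole at $x$, and only if $a<b$. So its pole order is at most $\{a-b\}-a+b$. Expanding the determinant, $\det\gamma_1$ has pole order at most $\kappa_x(E_1)-\sum a+\sum b$, where the sums run over the weights of $V/N$ and $I$. Since $\det\gamma_1\ne0$, we obtain
\[
\tau\le\pdeg(V/N)-\pdeg I\le k(2g-2)+\sum_x\kappa_x(E_1)\le\tau^+ .
\]
The lower bound follows by applying this to $\iota E$.

If $\tau=\tau^+$, both subobjects have $\deg_\mu=0$, so the filtration splits when $E$ is polystable. Also $\kappa_x(E_1)=\kappa_x(E)$. If $k<\min\{p,q\}$, then equality forces $g=1$, and $\{a-b\}=0$ for all weights $a$ of $N$ and $b$ of $N'=W/I$.
\end{proof}

We can now state our results. In all of them $p,q\ge1$, and nothing is assumed about the weights or their multiplicities.

\begin{thm}\label{thm:A}
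Let $g\ge0$ and $s\ge0$, and suppose that $\cU^s(v)$ is non-empty. If $v$ is not exceptional, $\cU^s(v)$ is a smooth connected variety of dimension $d(v)$. If $v$ is exceptional, it has at most two connected components.
\end{thm}

\begin{thm}\label{thm:B}
Let $g\ge1$ and $s\ge0$. Then $\cU(v)$ is non-empty if and only if
\[
-\tau^-\le\tau\le\tau^+,
\]
and in that case it is connected. Moreover, for $\tau$ in this range:
\begin{itemize}
\item[(i)] If both inequalities are strict, $\cU^s(v)$ is dense in $\cU(v)$. So $\cU(v)$ is then irreducible, unless $v$ is exceptional.
\item[(ii)] If $g\ge2$ and $v$ is not exceptional, $\cU(v)$ is irreducible and normal.
\item[(iii)] If $v$ is exceptional, $\cU(v)$ and $\cU^s(v)$ have exactly two irreducible components.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:C}
Let $g=0$ and $s=4$. For every $m\ge1$ there is a type with $p=q=2m$ whose moduli space has at least $m+1$ connected components.
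\end{thm}

Theorem \ref{thm:A} will follow from Propositions \ref{prop:diag} and \ref{prop:sym}. Theorem \ref{thm:B} is proved in Sections \ref{sec:triples} and \ref{sec:positive}, and Theorem \ref{thm:C} in Section \ref{sec:zero}.

\begin{rmk}
Under the assumption on the weights made in \cite{glm}, we have $\cU(v)=\cU^s(v)$ and $v\neq\iota v$. So Theorem \ref{thm:A} extends the connectedness proved there to genus zero. Theorem \ref{thm:B} contains the connectedness expected in \cite[Remark 6.14]{glm}.
\end{rmk}

\begin{rmk}
For $p=q$, the range given in \cite[Theorem 6.13]{glm} is $|\tau|\le p(2g-2+s)$. This is too large in general. Take $g=1$, $s=2$, $p=q=1$, $\deg V=1$ and $\deg W=0$, with weights $a=1/5$ and $b=1/10$ at both points. Then $\tau=6/5<2$. But $\gamma$ is a section of a line bundle of degree $-1$, so $V$ destabilizes and the moduli space is empty. Here $\tau^+=1/5$. For a related sharp bound on the signature, with the holonomy allowed to vary, see \cite{kpw}.
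\end{rmk}

\section{The stable locus for $v\ne\iota v$}\label{sec:diag}

We treat two cases together. Either $Z$ is a connected component of $\cU^s(v)$ and $G=\Gamma\times\mu_2$, or $Z$ is a connected component of $\cM^s(r)$ and $G=\Gamma$. In the second case, ``object'' means parabolic Higgs bundle and $\iota$ is the identity. Let $e=\dim Z$. Since $Z$ need not be compact, we first construct a compact family.

\begin{lem}\label{lem:family}
There are a smooth irreducible projective variety $B$ of dimension $e$ and a flat family $(\cE_b)_{b\in B}$ of $G$-equivariant semistable sheaves on $\Sigma$ with the following property. The open set $B^\circ$ where $\cE_b$ is a stable object is non-empty and maps dominantly to $Z$.
\end{lem}

\begin{proof}
Choose an equivariant line bundle $L$ on $\Sigma$ with $\Hom_G(L,F)\ne0$ for all $F\in Z$. The pull-back of a very negative line bundle on $X$, twisted by a suitable character of $\mu_2$, will do. Consider non-zero maps $\sigma\colon L\to F$, where $F$ is a semistable sheaf with the given Hilbert polynomial and $\sigma$ factors through no proper subsheaf with the same reduced Hilbert polynomial. These pairs have no non-trivial automorphisms, and they have a fine projective moduli scheme $P$. This is \cite[Theorem 3.8]{wa} or the main theorem of \cite{li}, for a small positive stability parameter.

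The group $G$ acts on $P$. As pairs have no automorphisms, the universal sheaf over the fixed scheme $P^G$ is equivariant. Let $F\in Z$ and let $\sigma\ne0$ be invariant. Among the subsheaves with the same reduced Hilbert polynomial as $F$ that contain the image of $\sigma$, the smallest is $G$-invariant, so it equals $F$. Hence an open subset of $P^G$ maps onto $Z$. Choose an irreducible $e$-dimensional subvariety of it dominating $Z$, and let $B$ be a resolution of its closure. The set $B^\circ$ is connected, so it maps into $Z$.
\end{proof}

Let $F$ be any object of the given type, semistable or not. There is a complex of vector bundles $A^0\to A^1\to A^2$ on $B$ that computes the equivariant groups $\Ext^i(\cE_b,F)$, compatibly with base change. Put
\[
n=\int_Bc_e(A^1-A^0-A^2).
\]
This integer is constant in connected families of objects $F$. We can scale the Higgs field of $F$ to zero, and parabolic bundles of a given type form a connected stack. Therefore \emph{$n$ does not depend on $F$}.

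If $F$ is stable, a non-zero equivariant map $\cE_b\to F$ or $\iota F\to\cE_b$ is an isomorphism. By Serre duality on $\Sigma$,
\begin{equation}\label{eq:jump}
\Hom(\cE_b,F)\ne0\iff\cE_b\cong F,\qquad \Ext^2(\cE_b,F)\ne0\iff\cE_b\cong\iota F.
\end{equation}

\begin{prop}\label{prop:diag}
If $v\ne\iota v$, then $\cU^s(v)$ is connected or empty. If $v=\iota v$, every connected component of $\cU^s(v)$ is preserved by $\iota$.
\end{prop}

\begin{proof}
Here $e=d(v)$, and $A^1-A^0-A^2$ has rank $e-1$. Let $F\in\cU^s(v)$ with $\iota F\notin Z$. By \eqref{eq:jump}, $A^1\to A^2$ is surjective, with kernel a bundle $A'$ of rank $\rk A^0+e-1$. The map $A^0\to A'$ fails to be injective exactly on the fibre of $B^\circ\to Z$ over $F$. The expected codimension of this locus is $e$. So the Porteous formula \cite[Theorem 14.4]{fu} gives $n>0$ if the fibre is finite and non-empty, and $n=0$ if it is empty.

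If $v\ne\iota v$, the condition $\iota F\notin Z$ always holds. A general $F\in Z$ gives $n>0$, and a stable $F\notin Z$ would give $n=0$. Thus $Z=\cU^s(v)$.

Now let $v=H(r)$ and suppose that $\iota Z\ne Z$. A general $F\in Z$ again gives $n>0$. For a general $F\in\iota Z$, the same argument applies to the dual complex and gives $(-1)^en>0$. This is impossible, since $e=1+2\,r\cdot r$ is odd.
\end{proof}

We also need the case of ordinary parabolic Higgs bundles, where the argument is that of Mukai and \cite{kls}.

\begin{prop}\label{prop:gl}
Suppose that $r\cdot r\ge0$ and $\cM^s(r)\neq\emptyset$.
\begin{itemize}
\item[(i)] The space $\cM^s(r)$ is connected.
\item[(ii)] If $r\cdot r=0$, no point of $\cM(r)$ is a sum of two or more stable Higgs bundles $R_i$ that all satisfy $R_i\cdot R_i=0$.
\end{itemize}
\end{prop}

\begin{proof}
Now $e\ge2$ is even, and $A^1-A^0-A^2$ has rank $e-2$. Over a general $F\in Z$ the map $B^\circ\to Z$ is \'etale, with finite non-empty fibre $\Delta$. By \eqref{eq:jump}, the cokernels of $A^1\to A^2$ and $(A^1)^*\to(A^0)^*$ are supported on $\Delta$, with one-dimensional fibres. Both are isomorphic to $\cO_\Delta$, because an isomorphism between $\cE_b$ and $F$ does not extend over a non-trivial first-order deformation of $\cE_b$. Under these conditions, \cite[Lemma 4]{ma} states that $c_e(A^1-A^0-A^2)=[\Delta]$. So $n>0$. For a stable $F\notin Z$, the class $A^1-A^0-A^2$ would be that of a vector bundle of rank $e-2$, giving $n=0$. This proves (i).

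In (ii), $B$ is a surface. The Jordan--H\"older factors of the $\cE_b$ with $b\notin B^\circ$ depend on at most one parameter, while each $R_i$ moves in a surface. After moving the $R_i$, none of them is a factor of any $\cE_b$. For $F=\bigoplus R_i$ the complex is then exact, so $n=0$, a contradiction.
\end{proof}

\section{The stable locus for $v=\iota v$}

In this case Proposition \ref{prop:diag} says only that each component is symmetric. We use the $\CC^*$-action to break a symmetric component into halves.

\begin{lem}\label{lem:halves}
Let $u=\iota u$, and let $Z$ be a connected component of $\cU^s(u)$. The closure of $Z$ contains a point $\bigoplus_i(S_i\oplus T_i)$, where $S_i$ and $T_i$ are stable and $T_i$ has the type of $\iota S_i$.
\end{lem}

\begin{proof}
The variety $Z$ is smooth, irreducible, and invariant under $\CC^*$ and $\iota$. The map $z\mapsto\lim_{t\to0}t\cdot z$ is a morphism on a dense open subset of $Z$. The closure $Z_0$ of its image is irreducible and $\iota$-invariant, and consists of fixed points.

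The simple summands of a fixed point are fixed, as $\CC^*$ is connected. They are stable by Lemma \ref{lem:simple}: if a simple object $H(R)$ were fixed, then $R$ would be fixed, and so $R\cong R^-$. A stable fixed Higgs bundle has a unique decomposition $E^0\oplus\dots\oplus E^k$ into non-zero parabolic bundles with $\Phi(E^j)\subset E^{j+1}\otimes K(D)$ \cite[Theorem 8]{s1}. The automorphism $\bigoplus(-1)^j$ anticommutes with $\Phi$, so by stability it equals $\pm(1_V\oplus(-1_W))$. This attaches a sign to each stable fixed object, and $\iota$ reverses the sign.

The unordered list of the types and signs of the summands is a constructible function on $Z_0$, so it is constant on a dense open set. As $Z_0$ is $\iota$-invariant, so is this generic list. Take a general point of $Z_0$, and let the $S_i$ and $T_i$ be its positive and negative summands, suitably numbered.
\end{proof}

\begin{prop}\label{prop:sym}
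Let $v=H(r)$ and suppose that $\cU^s(v)\ne\emptyset$. Then $\cU^s(v)$ is connected if $v$ is not exceptional, and has at most two components otherwise.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to general weights.} Call a type of parabolic bundles \emph{admissible} if it has the slope of $r$ and its weights at each point form a sublist of those of $|v|$. Move the distinct weights of $r$ slightly, keeping their multiplicities. Stable objects remain stable, so the old $\cU^s(v)$ is Zariski open in the new one. Since the latter is smooth, it suffices to treat the new weights.

If the rank, degree and multiplicities of a type are not proportional to those of $r$, the difference of the slopes is a non-zero affine function of the weights. We may thus assume that all admissible types are positive multiples of one primitive type $r_0$.

As $d(v)\ge0$, we have $r_0\cdot r_0\ge0$. If $r_0\cdot r_0=0$, the point given by Lemma \ref{lem:halves} contradicts Proposition \ref{prop:gl}(ii) for $|v|$. So $r_0\cdot r_0\ge2$, and $r'\cdot r''\ge2$ for all admissible $r'$ and $r''$.

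\emph{Step 2: $\cM(r')$ is connected or empty for admissible $r'$.} In a connected component, choose a point with the fewest stable summands. Suppose that it has at least two, say $R_1$ and $R_2$. After moving one of them, they are not isomorphic. The non-stable points of the stack near $R=R_1\oplus R_2$ are extensions between deformations of $R_1$ and $R_2$. They form a set of dimension at most
\[
(1+R_1\cdot R_1)+(1+R_2\cdot R_2)+R_1\cdot R_2<1+R\cdot R.
\]
So $R$ is a limit of stable Higgs bundles, contrary to our choice. Thus every component meets $\cM^s(r')$, which is connected by Proposition \ref{prop:gl}(i).

\emph{Step 3: if $|u|$ is admissible, $\cU^s(u)$ lies in one connected component of $\cU(u)$.} We use induction on the rank. For $u\ne\iota u$ this is Proposition \ref{prop:diag}. Let $u=H(r')$. The closure of any component of $\cU^s(u)$ contains a point $\bigoplus(S_i\oplus T_i)$ as in Lemma \ref{lem:halves}. By induction, this point can be joined in $\cU(u)$ to
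\[
\bigoplus(S_i\oplus\iota S_i)=H\Big(\bigoplus|S_i|\Big).
\]
The latter lies in $H(\cM(r'))$, which is connected by Step 2.

\emph{Step 4: conclusion.} Proposition \ref{prop:normal} applies to $v$ by Step 1. If $v$ is not exceptional, $\cU(v)$ is normal. Its connected components are then irreducible, so $\cU^s(v)$ is irreducible by Step 3.

Let $v$ be exceptional, and suppose that the connected component of $Q$ containing the stable points is reducible. A connected local complete intersection stays connected after removing a closed subset of codimension two \cite{ha}. So each of its irreducible components meets another along a divisor. By Proposition \ref{prop:normal}(ii), this divisor is the closure of the locus of simple objects $H(R)$, which is irreducible by Proposition \ref{prop:gl}(i). At most two components contain that locus.
\end{proof}

\section{Parabolic triples and non-emptiness}\label{sec:triples}

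A \emph{triple} is an object with $\beta=0$. We find a semistable triple by studying the Harder--Narasimhan filtration of a general one, following an idea of Dr\'ezet and Le Potier \cite{dl}. As in \cite{bggh}, we slightly increase the stability parameter to remove obstructions.

\begin{prop}\label{prop:exist}
Let $g\ge1$ and $-\tau^-\le\tau\le\tau^+$. Then $\cU(v)\ne\emptyset$. This includes definite types.
\end{prop}

\begin{proof}
Using $\iota$ and $E\mapsto\iota E^*$, we may assume that $\tau\ge0$ and $p\le q$. For a triple, define $I\subset W$ as in the proof of Proposition \ref{prop:mw}.

\emph{Step 1: there is a triple of type $v$ with $\gamma$ injective and}
\begin{equation}\label{eq:VI}
\deg_\mu V+\deg_\mu I\le0.
\end{equation}
At each point, number the weights so that the pairs $(i,i)$ with $i\le p$ form an optimal matching. Take $V=\bigoplus V_i$ and $W=\bigoplus W_j$, sums of parabolic line bundles with these weights and the required total degrees. The line bundles $L_i=\SPH(V_i,W_i)\otimes K(D)$ satisfy
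\[
\sum_{i\le p}\deg L_i=\tau^+-\pdeg V+\sum_{i\le p}\pdeg W_i.
\]
If $p=q$, this is $\tau^+-\tau\ge0$, so we can choose the $W_i$ with every $L_i$ effective. If $p<q$, choose $W_1,\dots,W_p$ with every $L_i$ trivial, and use $W_q$ to adjust the degree of $W$. Let $\gamma$ be given by non-zero sections of the $L_i$. The left side of \eqref{eq:VI} is $0$ in the first case and $\tau-\tau^+$ in the second.

\emph{Step 2: a general deformation.} Deformations and extensions of triples are governed by the complex
\[
C(T',T'')\colon\ \PH(V',V'')\oplus\PH(W',W'')\to\SPH(V',W'')\otimes K(D).
\]
Its $\HH^2$ is dual to the space of parabolic maps $\phi\colon W''\to V'$ with $\phi\gamma''=0$ and $\gamma'\phi=0$. So the stack of triples is smooth where $\gamma$ is injective. Take a smooth irreducible chart through the triple of Step 1, and let $T$ be a general member. It has $\gamma$ injective. It also satisfies \eqref{eq:VI}, since $\pdeg I$ can only increase under specialization.

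For $\epsilon>0$, give triples the slope
\[
\mu_\epsilon=\frac{\pdeg(V\oplus W)+\epsilon\rk V}{\rk(V\oplus W)}.
\]
The weights are rational, so we can choose $\epsilon$ so small that every strict inequality between ordinary slopes, in rank at most $p+q$, persists for $\mu_\epsilon$. Let $T_1,\dots,T_l$ be the quotients of the $\mu_\epsilon$-Harder--Narasimhan filtration of $T$, in order of decreasing slope. Let $C_-\subset C(T,T)$ be the subcomplex preserving the filtration, and let $C_+$ be the quotient. The graded pieces of $C_-$ are the $C(T_j,T_i)$ with $i\le j$. Those of $C_+$ are the $C(T_i,T_j)$ with $i<j$.

We claim that $\HH^2(C(T_j,T_i))=0$ for $i\le j$. A non-zero $\phi$ as above would give a quotient $(0,J)$ of $T_i$ and a subtriple $(J',0)$ of $T_j$, its coimage and saturated image. Then
\[
\mu_\epsilon(T_i)\le\pmu J\le\pmu J'\le\mu_\epsilon(T_j)-\epsilon,
\]
which is false. Hence $\HH^2(C_-)=0$. As $T$ is general, its filtration extends over a neighbourhood in the chart, so $\HH^1(C_-)\to\HH^1(C(T,T))$ is onto. It follows that $\HH^1(C_+)=0$.

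\emph{Step 3: $T$ is semistable.} Let $\cK$ be the kernel of the differential of $C_+$. It is a vector bundle, and $H^1(\cK)\subset\HH^1(C_+)=0$. For every line bundle $L$ of degree zero we have $\Hom(T_i,T_j\otimes L)=0$ when $i<j$, so $H^0(\cK\otimes L)=0$. Thus $\chi(\cK)=0$, and $\cK\otimes L$ has no cohomology for any such $L$. The determinant of cohomology is therefore trivial on the Jacobian. By Grothendieck--Riemann--Roch its class is, up to sign, $\rk\cK$ times the theta class. Since $g\ge1$, we get $\cK=0$.

Consequently, every endomorphism of the generic fibre of $T$ preserves the filtration. That fibre is an injective linear map. So the only possible proper non-zero terms of the filtration are $(0,I)$, $(0,W)$ and $(V,I)$. Any such term has slope $\mu_\epsilon>\mu_\epsilon(T)\ge\mu$. This rules out the first two, because $\tau\ge0$ and \eqref{eq:VI} give $\deg_\mu W\le0$ and $\deg_\mu I\le0$. If $(V,I)$ occurs, its ordinary slope is at least $\mu$ by the choice of $\epsilon$, and so equals $\mu$ by \eqref{eq:VI}. In all cases the $T_i$ are semistable of slope $\mu$, and therefore so is $T$.
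\end{proof}

\section{The moduli space in positive genus}\label{sec:positive}

Throughout this section $g\ge1$. By \eqref{eq:dot} we have $d(v)\ge1$, with equality exactly when $g=1$ and all weights of $|v|$ at each point are equal. We deal with that case first.

\begin{lem}\label{lem:torus}
Let $d(v)=1$, $p,q\ge1$ and $\cU(v)\neq\emptyset$. Then $\cU(v)$ is connected and contains a point with $\gamma\ne0$.
\end{lem}

\begin{proof}
The parabolic structure plays no role and $K$ is trivial, so $\Phi$ preserves the Harder--Narasimhan filtration of $V\oplus W$. Hence $V$ and $W$ are semistable of equal slope. Scaling $\Phi$ to zero joins any point to the product of two moduli spaces of semistable bundles, which is connected. On an elliptic curve there is a stable bundle $A$ of this slope with coprime rank and degree. The sum of $H(A,dz)$ and suitably many copies of $(A,0)$ and $(0,A)$ has $\gamma\ne0$.
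\end{proof}

\begin{lem}\label{lem:orth}
Let $E'$ and $E''$ be semistable of equal slope, with $\chi(E',E'')=0$. Suppose that the type $v$ of $E'\oplus E''$ has $d(v)>1$. Then $E'$ or $E''$ is definite, and $\tau(v)$ equals $\tau^+(v)$ or $-\tau^-(v)$.
\end{lem}

\begin{proof}
Mark the invariants of $E'$ and $E''$ with primes, and put $\sigma=p-q$. By \eqref{eq:rr} and \eqref{eq:chi},
\begin{multline}\label{eq:expl}
-\chi(E',E'')=(p'+q')(p''+q'')(g-1)-\sigma'\tau''+\sigma''\tau'\\
+\sum_x\Big(\sum\{a''_j-a'_i\}+\sum\{b''_j-b'_i\}+\sum\{a'_i-b''_j\}+\sum\{b'_i-a''_j\}\Big),
\end{multline}
where each inner sum is over all $i$ and $j$.

For the first claim we may, by \eqref{eq:sym}, repeatedly replace $(E',E'')$ by $(E'',\iota E')$. So we may assume that $\sigma',\sigma''\ge0$. Number the weights so that $\kappa_x(E'')=\sum_{j\le q''}\{a_j''-b_j''\}$ and $\kappa_x(\iota E')=\sum_{i\le q'}\{b_i'-a_i'\}$. Insert $\tau''\le\tau^+(E'')$ and $\tau'\ge-\tau^-(E')$ in \eqref{eq:expl}. We find that $-\chi(E',E'')$ is at least $(g-1)(\sigma'\sigma''+4q'q'')$ plus the sum, over all $x$, $i\le p'$ and $j\le p''$, of the terms
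\[
\begin{array}{ll}
\{a''_j-a'_i\}+\{b''_j-b'_i\}+\{a'_i-b''_j\}+\{b'_i-a''_j\}&(i\le q',\ j\le q''),\\[2pt]
\{a''_j-a'_i\}+\{a'_i-b''_j\}-\{a''_j-b''_j\}&(i>q',\ j\le q''),\\[2pt]
\{b'_i-a''_j\}+\{a''_j-a'_i\}-\{b'_i-a'_i\}&(i\le q',\ j>q''),\\[2pt]
\{a''_j-a'_i\}&(i>q',\ j>q'').
\end{array}
\]
The fractional part is subadditive, so all these quantities are non-negative, and hence all vanish. Suppose that $q'q''>0$. Then $g=1$. The first line shows that all matched weights at $x$ are equal, and the next two lines show that the unmatched weights are equal to them. This gives $d(v)=1$, a contradiction. So one of the two objects is definite.

For the second claim, return to the original pair. Using duality and $\iota$, we may assume that $E'=(A,0)$. For a weight $c$ of $A$ at $x$, put
\[
P_x(c)=\sum_i\{a_i''-c\}+\sum_j\{c-b''_j\}.
\]
By subadditivity, $P_x(c)$ bounds the value of any matching of $c,a_1'',\dots,a''_{p''}$ with the $b_j''$. In particular $P_x(c)\ge\kappa_x(E'')$. Now \eqref{eq:expl} reads
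\[
0=\rk A\,\big(|\sigma''|(g-1)+\tau^+(E'')-\tau''\big)+\sum_{x,c}\big(P_x(c)-\kappa_x(E'')\big).
\]
Therefore $\sigma''(g-1)=0$, $\tau(v)=\tau''=\tau^+(E'')$, and $P_x(c)=\kappa_x(E'')$ for all $x$ and $c$. To conclude that $\tau(v)=\tau^+(v)$, it remains to prove that $\kappa_x(v)=\kappa_x(E'')$.

Let $M$ be an optimal matching for $E''$, and suppose that $M'$ is a matching for $v$ of larger value. Their symmetric difference is a disjoint union of alternating paths and cycles. Exchanging edges along one of these increases the value of $M$. A weight of $A$ can occur only at the end of a path, on an edge of $M'$. A path with both end edges in $M'$ has odd length, so one of its ends is a weight of $W''$. Hence the improved matching uses at most one weight $c$ of $A$. Its value is then at most $P_x(c)=\kappa_x(E'')$, a contradiction.
\end{proof}

\begin{prop}\label{prop:dense}
Let $d(v)>1$. Every point of $\cU(v)$ with no definite summand lies in the closure of $\cU^s(v)$. If $-\tau^-<\tau<\tau^+$, then $\cU^s(v)$ is dense.
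\end{prop}

\begin{proof}
Having a non-zero definite subobject of slope $\mu$ is a closed condition on $\fU(v)$. So the points of $\cU(v)$ with a definite summand form a closed set. It therefore suffices to prove the following: if $O\subset\cU(v)$ is open, non-empty and has no stable point, then $O$ contains a point with a definite summand, and $\tau$ equals $\tau^+$ or $-\tau^-$.

Tensoring the simple summands of any point with general line bundles of degree zero makes them pairwise unrelated. The points with pairwise unrelated summands thus form a dense constructible set, and we may shrink $O$ so that it consists of such points. The preimage of $O$ in $\fU(v)$ has dimension at least $d(v)-1$. By Lemma \ref{lem:count}, it contains an object with a filtration of defect
\[
\delta=\sum_k\delta_k-\sum_{j<k}\chi(S_j,S_k)\le0.
\]
The only possible negative terms are $\delta_k=-1$, for factors $S_k=H(R)$ with $R\cdot R=0$. Call such factors \emph{special}.

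Suppose that $H(R)$ is special. Then $g=1$ and $R$ has a single weight at each point. For any parabolic bundle $R'$ of slope $\mu$, the number $R\cdot R'$ is $\rk R$ times the number of weights of $R'$ that differ from those of $R$. It cannot be $1$. Indeed, $R$ would then be a line bundle, and $0=\pdeg R'-\rk R'\,\pdeg R$ would be congruent modulo $\ZZ$ to the difference of two distinct weights. So $R\cdot R'$ is $0$ or at least $2$.

By \eqref{eq:hyp}, the pair formed by $H(R)$ and a non-special factor $S_j$ contributes $R\cdot|S_j|$ to $\delta$. Assign this to $H(R)$. A pair of special factors $H(R)$ and $H(R')$ contributes $2R\cdot R'$. Assign half to each. As $d(v)>1$, some weight of $|v|$ differs from that of $R$. So each special factor receives at least $2$, which outweighs its $\delta_k=-1$. Since $\delta\le0$, there are no special factors.

All terms of $\delta$ must now vanish. Thus the $S_k$ are stable, and $\chi(S_j,S_k)=0$ for $j<k$. As $O$ has no stable point, $l\ge2$. Apply Lemma \ref{lem:orth} to $S_1$ and $S_2\oplus\dots\oplus S_l$.
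\end{proof}

\begin{prop}\label{prop:max}
Let $p,q\ge1$, $d(v)>1$ and $\tau=\tau^+$. Then $\cU(v)$ is connected, and it is irreducible if $g\ge2$.
\end{prop}

\begin{proof}
The hypotheses give $\tau^+>0$. Using $E\mapsto\iota E^*$, assume that $p\ge q$. Decompose each point as in Proposition \ref{prop:mw}, and let $\cU'$ be the set of points with $N'=0$. If $N'\ne0$, then $N\ne0$, so $g=1$ and Lemma \ref{lem:torus} applies to $(N,N')$. We can then increase the rank of $\gamma$ within the same connected component. So every connected component meets $\cU'$, and $\cU'=\cU(v)$ if $g\ge2$. It suffices to show that $\cU'$ lies in an irreducible subset of $\cU(v)$.

For $(N,0)\oplus E_1\in\cU'$, the weights of $N$ at $x$ are those left unmatched by an optimal matching with $q$ pairs. These weights do not depend on the matching. Indeed, a path in the symmetric difference of two such matchings joins weights $a$ and $a'$ of $V$, one unmatched in each. Exchanging edges along it changes the two values by opposite amounts, congruent to $\pm(a-a')$ modulo $\ZZ$. Both matchings are optimal, so $a=a'$. Since $\deg_\mu N=0$, the type of $N$ is determined by $v$, and so is the type $v_1$ of $E_1$.

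We have $\tau(v_1)=\tau>0$, so $v_1\ne\iota v_1$ and $d(v_1)>1$. Also $E_1$ has no definite summand. By Propositions \ref{prop:diag} and \ref{prop:dense}, $E_1$ lies in the closure of $\cU^s(v_1)$, which is irreducible. The moduli space of semistable parabolic bundles of the type of $N$ is irreducible too. The image of their product under direct sum contains $\cU'$.
\end{proof}

\begin{prop}\label{prop:exc}
If $v$ is exceptional, then $\cU(v)$ is connected, and $\cU(v)$ and $\cU^s(v)$ have exactly two irreducible components.
\end{prop}

\begin{proof}
Here $\tau=0<\tau^\pm$, so $\cU^s(v)$ is dense. By Proposition \ref{prop:sym} there are at most two components. Let $v=H(r)$. By \eqref{eq:dot}, either $g=2$ and $p=1$, or $g=1$, $p=2$ and $r$ has distinct weights at exactly one point. Semistable parabolic bundles of type $r$ exist by Proposition \ref{prop:exist}. They are stable, since in the second case the parabolic degrees of a line subbundle and its quotient differ by a non-integer. They form an irreducible surface.

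For two such bundles $V$ and $W$, each of $\beta$ and $\gamma$ varies in a space of dimension $1$ if $V\not\cong W$, and of dimension $2$ if $V=W$. In the first case, the proper subbundles of $V\oplus W$ of slope $\mu$ are $V$ and $W$, so the object is stable when $\beta\ne0$ and $\gamma\ne0$. In the second case they are $V\otimes\ell$ for lines $\ell\subset\CC^2$, so the object is stable when $\beta$ and $\gamma$ are linearly independent.

The second family has dimension $2+4-1=5$, so it is dense in a component of $\cU^s(v)$. By semicontinuity, there is a non-zero parabolic map $V\to W$ at every point of that component. So the first family, which is irreducible, lies in another component. The closures of both contain the points $(V,V,0,0)$.
\end{proof}

For closed surfaces of genus two, March\'e and Wolff \cite{mw} found the analogous splitting of the non-elementary $\mathrm{PSL}(2,\mathbb R)$-representations of Euler class zero.

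\begin{proof}[Proof of Theorem \ref{thm:B}]
The criterion for non-emptiness is given by Propositions \ref{prop:mw} and \ref{prop:exist}. If $d(v)=1$, then $\tau^\pm=0$ and Lemma \ref{lem:torus} applies. Let $d(v)>1$. For $-\tau^-<\tau<\tau^+$, use Proposition \ref{prop:dense}, Theorem \ref{thm:A} and Proposition \ref{prop:exc}. For the two extreme values, apply Proposition \ref{prop:max} to $v$ or $\iota v$. Normality follows from Proposition \ref{prop:normal}.
\end{proof}

\begin{rmk}
In genus one, irreducibility can fail at the extreme values. Let $s=1$, and let $V$ and $W$ have rank two, degree zero, and weights $(\frac12,\frac34)$ and $(\frac14,\frac12)$. Then $\tau=\tau^+=\frac12$, and $\gamma$ has no pole. So $\cU(v)$ is the union of the closed sets $\{\det V\cong\det W\}$ and $\{\det\Phi=0\}$. Let $T=(\cO,\cO,dz,dz)$, with weights $\frac34$ and $\frac14$. Let $A\not\cong A'$ be line bundles of degree zero and weight $\frac12$. Then $T\oplus(A,A',0,0)$ is not in the first set, and $T\oplus H(A,dz)$ is not in the second.
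\end{rmk}

\section{The moduli space in genus zero}\label{sec:zero}

On the sphere, the Euler characteristic between objects of equal slope can be positive. This can force every point of $\cU(v)$ to contain a given summand $S$ or its opposite $\iota S$, without deciding which.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Consider the following parabolic line bundles on $\PP^1$, with their weights at $x_1,\dots,x_4$.
\[
\begin{array}{c|c|cccc|c}
&\deg&x_1&x_2&x_3&x_4&\pdeg\\ \hline
A&0&0&0&0&0&0\\
B&-1&1/2&1/2&0&0&0\\
L&-2&1/2&1/2&3/4&3/8&1/8\\
M&-1&0&0&0&7/8&-1/8
\end{array}
\]
The line bundle $\SPH(L,M)\otimes K(D)=L^{-1}\otimes M\otimes K(x_4)$ is trivial. A non-zero section $\gamma$ gives an object $T=(L,M,0,\gamma)$ of slope zero. It is stable, since $M$ is its only invariant line subbundle. For the parabolic tensor product we have $B\otimes B\cong A$. Put
\[
E=(A,0)\oplus(0,B)\oplus T,\qquad F=E\otimes B=(B,0)\oplus(0,A)\oplus(T\otimes B).
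\]
Both $A\oplus L$ and $B\oplus M$ have weights $(0,\frac12)$ at $x_1$ and $x_2$, so tensoring with $B$ preserves their types. Thus $E$ and $F$ have the same type $v$. By \eqref{eq:rr} and \eqref{eq:chi},
\[
\chi((A,0),v)=\langle A,A\rangle+\langle A,L\rangle+\langle B,A\rangle+\langle M,A\rangle=1-1+0+1=1.
\]
Tensoring with $B$ gives $\chi((B,0),v)=1$ as well.

For a point $E'\in\cU(mv)$, let $k_A^+$ and $k_A^-$ be the multiplicities of $(A,0)$ and $(0,A)$ in $E'$, and define $k_B^\pm$ similarly. By \eqref{eq:serre},
\[
k_A^++k_A^-=\dim\Hom((A,0),E')+\dim\Ext^2((A,0),E')\ge\chi((A,0),mv)=m.
\]
Likewise $k_B^++k_B^-\ge m$. Each of these summands has weight $0$ at $x_4$, and this weight occurs only $2m$ times in $|E'|$. Hence $k_A^++k_A^-=m$ on all of $\cU(mv)$.

The set where $k_A^+\ge j$ is the image of the closed substack where $\dim\Hom((A,0),\,\cdot\,)\ge j$, so it is closed. The same holds for $k_A^-$. Two upper semicontinuous integer functions with constant sum are locally constant. Finally, $k_A^+$ takes the value $j$ at $E^{\oplus j}\oplus F^{\oplus(m-j)}$, for each $0\le j\le m$.
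\end{proof}

\section{Representations of punctured surface groups in $\U(p,q)$}

Fix weights $a_i(x)$ and $b_j(x)$ for each $x\in D$. Consider the semisimple representations $\pi_1(X\setminus D)\to\U(p,q)$ whose holonomy around $x$ is conjugate in $\U(p,q)$ to
\[
\exp\big(2\pi\sqrt{-1}\,\operatorname{diag}(a_1(x),\dots,a_p(x),b_1(x),\dots,b_q(x))\big).
\]
Let $\cR$ be the space of their $\U(p,q)$-conjugacy classes. By non-abelian Hodge theory (\cite{s1}, \cite[Theorem 13.2]{glm}, \cite{bgm}), $\cR$ is homeomorphic to the disjoint union of the spaces $\cU(v)$, over the types $v$ with these weights and total parabolic degree zero. Irreducible representations correspond to stable objects. Such a type is determined by $k=\deg V$, or equivalently by $\tau=2\pdeg V$. The numbers $\tau^\pm$ depend only on $g$ and the weights. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} now give the following.

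\begin{thm}
Let $p,q\ge1$, and let the weights be arbitrary.
\begin{itemize}
\item[(i)] In every genus, the irreducible representations in $\cR$ with a given Toledo invariant form a connected or empty set, unless the type is exceptional. In that case there are at most two components, and exactly two if $g\ge1$.
\item[(ii)] If $g\ge1$, the connected components of $\cR$ are in bijection with the integers $k$ such that
\[
-\tau^-\le2\Big(k+\sum_{x\in D}\sum_{i=1}^pa_i(x)\Big)\le\tau^+ .
\]
\item[(iii)] For the four-punctured sphere and the group $\U(2m,2m)$, there are weights for which at least $m+1$ components of $\cR$ have the same Toledo invariant.
\end{itemize}
\end{thm}

\begin{thebibliography}{99}
\bibitem{bgm} O. Biquard, O. Garc\'{\i}a-Prada and I. Mundet i Riera, \emph{Parabolic Higgs bundles and representations of the fundamental group of a punctured surface into a real group}, Adv. Math. 372 (2020).
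\bibitem{bi} I. Biswas, \emph{Parabolic bundles as orbifold bundles}, Duke Math. J. 88 (1997), 305--325.
\bibitem{bgg} S. Bradlow, O. Garc\'{\i}a-Prada and P. Gothen, \emph{Surface group representations and $\U(p,q)$-Higgs bundles}, J. Differential Geom. 64 (2003), 111--170.
\bibitem{bggh} S. Bradlow, O. Garc\'{\i}a-Prada, P. Gothen and J. Heinloth, \emph{Irreducibility of moduli of semistable chains and applications to $\U(p,q)$-Higgs bundles}, arXiv:1703.06168.
\bibitem{cb} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003), 55--79.
\bibitem{dl} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 193--243.
\bibitem{fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{glm} O. Garc\'{\i}a-Prada, M. Logares and V. Mu\~noz, \emph{Moduli spaces of parabolic $\U(p,q)$-Higgs bundles}, Q. J. Math. 60 (2009), 183--233. References are to arXiv:math/0603365, version of January 2008.
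\bibitem{ha} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. 84 (1962), 497--508.
\bibitem{hu} Y. Huang, \emph{From Hitchin systems to rational elliptic surfaces with $\CC^*$-actions via orbifold Hilbert schemes}, arXiv:2509.14812.
\bibitem{kls} D. Kaledin, M. Lehn and Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006), 591--614.
\bibitem{kpw} I. Kim, P. Pansu and X. Wan, \emph{On possible values of the signature of flat unitary bundles over compact surfaces}, arXiv:2609.15549.
\bibitem{li} Y. Lin, \emph{Moduli spaces of stable pairs}, Pacific J. Math. 294 (2018), 123--158.
\bibitem{mw} J. March\'e and M. Wolff, \emph{The modular action on $\mathrm{PSL}_2(\mathbb R)$-characters in genus 2}, Duke Math. J. 165 (2016), 371--412.
\bibitem{ma} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. reine angew. Math. 544 (2002), 61--82.
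\bibitem{ms} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. 248 (1980), 205--239.
\bibitem{mo} G. Mondello, \emph{Topology of representation spaces of surface groups in $\mathrm{PSL}_2(\mathbb R)$ with assigned boundary monodromy and nonzero Euler number}, arXiv:1607.04634.
\bibitem{ns} B. Nasatyr and B. Steer, \emph{Orbifold Riemann surfaces and the Yang--Mills--Higgs equations}, Ann. Scuola Norm. Sup. Pisa 22 (1995), 595--643.
\bibitem{sh} C. Shu, \emph{The irreducibility of tame character varieties}, arXiv:2611.33976.
\bibitem{s1} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990), 713--770.
\bibitem{s2} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994), 5--79.
\bibitem{tt} N. Tholozan and J. Toulisse, \emph{Compact connected components in relative character varieties of punctured spheres}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021), article 6.
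\bibitem{wa} M. Wandel, \emph{Moduli spaces of semistable pairs in Donaldson--Thomas theory}, Manuscripta Math. 147 (2015), 477--500.
\bibitem{wu} C. Wu, \emph{Minimal energy local systems on curves}, arXiv:2503.19250.
\bibitem{y} K. Yokogawa, \emph{Infinitesimal deformation of parabolic Higgs sheaves}, Internat. J. Math. 6 (1995), 125--148.
\end{thebibliography}

\end{document}
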